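\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1]{\par\medskip\noindent\textbf{\textit{#1}}\ }
\newcommand{\done}{\ $\blacksquare$\par\medskip}

\begin{document}

\title[Cell-like maps in dimensions three and four]{Approximating Cell-Like Maps by Homeomorphisms in Dimensions Three and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:M\to Q$ be a proper cell-like map of an $n$-manifold onto an ANR. Edwards proved that, for $n\ge5$, the map $f$ is approximable by homeomorphisms exactly when $Q$ has the disjoint disc property. We extend his theorem to dimension 3 and prove an analogue in dimension 4, with no restriction on the nondegeneracy set. For $n\ne4$ the criterion is that two disjoint flat 2-cells of $M$ can be given disjoint images by moves which are small in $Q$, one of the cells staying embedded in $M$. When $n\ge5$ this is equivalent to the disjoint disc property. For $n=4$ the criterion is that $f$ is approximable by embeddings on each pair of disjoint flat 3-spheres. Both proofs produce small spheres in $Q$ over which $f$ can be made one-to-one.
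\end{abstract}

\maketitle

\section{Introduction}

\head{Extended Approximation Theorem.} \textit{Let $f:M\to Q$ be a proper cell-like map of an $n$-manifold without boundary onto an ANR, $n\ge3$.}
\begin{itemize}
\item[(a)] \textit{For $n\ne4$, the map $f$ is approximable by homeomorphisms if and only if it \emph{separates discs}: given disjoint flat 2-cells $D_0,D_1\subset M$ and $\epsilon>0$, there are an embedding $e:D_0\to M$ and a map $a:D_1\to Q$ such that $fe$ is $\epsilon$-close to $f|D_0$, $a$ is $\epsilon$-close to $f|D_1$, and $fe(D_0)\cap a(D_1)=\emptyset$.}
\item[(b)] \textit{For $n=4$, the map $f$ is approximable by homeomorphisms if and only if it \emph{separates spheres}: its restriction to the union of any two disjoint flat 3-spheres of $M$ is a limit of embeddings into $Q$.}
\end{itemize}

Here \emph{flat} means locally flat. The embedding $e$ need not extend to a homeomorphism of $M$. We call point-inverses \emph{fibers} and write $N(f)$ for the union of the nondegenerate ones.

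\head{Corollary.} \textit{Let $n=3$, and suppose that each compact PL 1-complex can be moved off $N(f)$ by arbitrarily small homeomorphisms of $M$. Then $f$ is approximable by homeomorphisms if its restrictions to any two disjoint flat 2-cells are approximable by maps with disjoint images.}

\head{Notes.}

(1) For $n\ge5$, part (a) is a restatement of Edwards' theorem \cite{Ed} (see \cite{DH} for $n=5$), which we do not reprove. The new cases are $n=3$ and $n=4$.

(2) Earlier disjoint disc criteria in dimension 3 restrict the nondegeneracy set. Starbird \cite{St} re-embeds finite families of discs and assumes $\dim f(N(f))\le0$. Daverman and Repov\v s \cite{DR1} use finite families of singular discs and assume that $N(f)$ has embedding dimension $\le1$; the Corollary is their theorem with only two discs. The recognition theorems of \cite{DR2,DT} instead assume that singular surfaces in $Q$ have tame simplicial approximations. In dimension 4, Bestvina, Daverman and Venema \cite{BDV} assume that $Q$ is a manifold off a suitable 1-LCC set of dimension $\le1$.

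(3) One would like the conclusion of the Corollary in all dimensions, with no condition on $N(f)$. We do not prove this. In dimension 3 we lack a version of Dehn's lemma with control on size. In dimension 4 we do not know whether separating 2-cells is enough.

(4) We work with spheres that can be approximated from both sides. Their use for taming and for recognizing manifolds goes back to Bing \cite{Bi2} and Harrold \cite{Ha}. The main task here is to construct them in a space not known to contain any surface.

\head{Conventions.} Homology has $\mathbb Z/2$ coefficients. An \emph{$\eta$-map} has fibers of diameter $<\eta$, a \emph{light} map has totally disconnected fibers, and a \emph{monotone} map has connected fibers.

We use the following standard facts \cite{La,Da}. The space $Q$ is an $n$-dimensional homology $n$-manifold, and $f$ is a homotopy equivalence over each open set. A map of a compactum into $Q$ lifts approximately to $M$, extending any given lift on a closed subset. So two maps into $M$ with close projections are homotopic, relative to the set where they agree, by a homotopy whose projected tracks are small.

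If $Q$ is a manifold, then $f$ is approximable by homeomorphisms. This is \cite{Ar,Si} together with the Poincar\'e conjecture \cite{MT} for $n=3$, and \cite{Qu1} for $n=4$. Thus we need only show that $Q$ is a manifold. Our hypotheses pass to open subsets of $Q$, so we assume that $Q$ is connected and noncompact. We give $Q$ a metric whose closed balls are compact.

Let $\F$ be the complete metric space of those uniform limits of maps $fh$, with $h$ a homeomorphism of $M$, that lie at finite distance from $f$. Its members are proper cell-like surjections. Let $\Sp$ be the set of uniform limits of maps $fe$, with $e:S^{n-1}\to M$ a flat embedding. Call a compact subset of $Q$, or a map with that image, \emph{charted} if its preimage lies in an open subset of $M$ homeomorphic to $\R^n$. A charted set has a charted neighborhood.

If $fh$ is close to $f'\in\F$, then $f'h^{-1}$ is equally close to $f$. It follows that $\F$, $\Sp$, the charted sets and both separation properties are unchanged when $f$ is replaced by any $f'\in\F$.

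A charted map $\phi:S^{n-1}\to Q$ \emph{surrounds} a point $z$ off its image if $\phi$ is not null-homologous in $Q-z$. Equivalently, a close lift of $\phi$ has odd winding number about $f^{-1}(z)$ in the chart, the winding number being 0 outside the chart. This condition is locally constant in $z$ and invariant under homotopies missing $z$. The open set of surrounded points is the \emph{inside} of $\phi$. If $\phi$ contracts in $V$, its inside lies in $V$.

\section{Shrinking over a shielded sphere}

In this section $n$ is 3 or 4. A charted embedding $s:S^{n-1}\to Q$ is \emph{shielded} if it is a limit of members of $\Sp$ whose images it surrounds, and also a limit of members of $\Sp$ whose images it neither meets nor surrounds. Let $S$ be the image of such an $s$.

\head{Sphere Shrinking Theorem.} \textit{The members of $\F$ that are 1-1 over $S$ form a dense $G_\delta$. For each of them, the preimage of $S$ bounds an $n$-cell whose interior is the preimage of the inside of $s$.}
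\medskip

For compact $A\subset Q$, let $M_A\supset A$ be the quotient of $M$ in which each fiber over $A$ is collapsed to a point. We deduce the theorem from the next lemma.

\head{Collaring Lemma.} \textit{The space $M_S$ is a manifold. In it, $S$ bounds an $n$-cell whose interior is the preimage of the inside of $s$.}

\pf{Proof that Collaring Lemma $\Rightarrow$ Sphere Shrinking Theorem.}
Having all fibers over $S$ of diameter $<1/k$ is an open condition, so the set in question is a $G_\delta$. Factor $f$ as $\tau\pi$, where $\pi:M\to M_S$. As $\pi$ is a cell-like map of manifolds, there are homeomorphisms $\theta_i:M\to M_S$ with $\tau\theta_i\to f$. Each $\tau\theta_j$ is 1-1 over $S$, and it lies in $\F$ because it equals $\lim_i f\theta_i^{-1}\theta_j$. The same argument applies to every member of $\F$, which gives density. For a member that is 1-1 over $S$ we have $M_S=M$, which gives the last assertion.\done

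We use the $\alpha$-Approximation Theorem of Chapman and Ferry \cite{CF}, proved in \cite{Ja} for $n=3$ (given \cite{MT}) and in \cite{Au,FW} for $n=4$. It says that \emph{for each open cover $\alpha$ of the open ball $\Int B^n$ there is an open cover $\beta$ such that every proper $\beta$-equivalence from an $n$-manifold to $\Int B^n$ is $\alpha$-close to a homeomorphism.} A $\beta$-equivalence is a homotopy equivalence such that each track of the two homotopies, viewed in the target, lies in a member of $\beta$. The idea of obtaining collars in this way is Ferry's \cite{Fe}.

\pf{Proof of the Collaring Lemma.}
Compactify a chart containing $f^{-1}(S)$ to an $n$-sphere $\Sigma$. Then $\Sigma-f^{-1}(S)$ is the disjoint union of two nonempty open sets, one of which is the preimage of the inside of $s$. Let $U$ be either of them and $U'$ the other. It suffices to show that $U\cup S$, with the quotient topology, is an $n$-cell with boundary $S$.

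Choose flat embeddings $e_k:S^{n-1}\to U$ with $fe_k\to s$. By the Schoenflies theorem \cite{Br}, $e_k(S^{n-1})$ bounds an $n$-cell $B_k\subset\Sigma$ missing the continuum $f^{-1}(S)$. Being connected, $B_k$ lies in $U$. Take a compact set $K\subset U$ and a point $y\in U'$. For large $k$ the winding numbers of $e_k$ on $K\cup\{y\}$ agree with those of $s$. Then $e_k$ separates $K$ from $y$, and so $K\subset\Int B_k$. We may therefore assume that $B_k\subset\Int B_{k+1}$ and $\bigcup B_k=U$.

Extend $s^{-1}$ to $r:V\to S^{n-1}$, where $V$ is an open neighborhood of $S$ whose preimage $W$ lies in the chart.

\head{Claim.} \textit{Let $\epsilon>0$. For all large $j$ and all $k>j$, the region $P=B_k-\Int B_j$ admits a map $G:P\to S^{n-1}\times I$ with these properties. It inverts $e_j$ and $e_k$ on the two boundary spheres. Its first coordinate is $\epsilon$-close to $rf$. It is a homotopy equivalence rel boundary, whose tracks have diameter $<\epsilon$ in the first coordinate.}
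\medskip

In proving this, we write $\approx$ for an error that tends to 0 as $j\to\infty$. Since $rfe_j\approx\mathrm{id}\approx rfe_k$, homotopy extension gives $\gamma:W\to S^{n-1}$ with $\gamma\approx rf$ and $\gamma e_j=\gamma e_k=\mathrm{id}$. Since the $B_j$ exhaust $U$, we have $P\subset W$ and $f|P\approx s\gamma|P$. Define a retraction $R:W\to P$ to be $e_j\gamma$ on $W\cap B_j$ and $e_k\gamma$ on $W-\Int B_k$. Then $\gamma R=\gamma$.

Let $G=(\gamma,t)$, where $t:P\to I$ is 0 on $\partial B_j$ and 1 on $\partial B_k$. Join $e_j$ to $e_k$ in $W$ by a homotopy whose tracks are small in $Q$. Composing with $R$ gives $E:S^{n-1}\times I\to P$ with $\gamma E(a,u)\approx a$. The map $GE$ fixes the boundary and barely moves the first coordinate, so it has the required homotopy to the identity. The map $EG$ fixes $\partial P$, and
\[
fEG\approx s\gamma EG\approx s\gamma|P\approx f|P .
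\]
So $EG$ is homotopic in $W$ to the inclusion, rel $\partial P$, with tracks that are small in $Q$. Composing this homotopy with $R$ proves the Claim.
\medskip

Let $\alpha$ be the cover of $\Int B^n$ by the open balls with center $y$ and radius $(1-|y|)/2$, and take the corresponding $\beta$. Choose radii $0<t_1<t_2<\cdots\to1$ and numbers $\epsilon_i\to0$ as follows. The ball $t_1B^n$ lies in a member of $\beta$, and so does each subset of the shell $t_i\le|y|\le t_{i+1}$ whose radial projection has diameter $<\epsilon_i$. Pass to a subsequence so that the Claim holds for $B_{i+1}-\Int B_i$ with $\epsilon=\epsilon_i$. Map this region to the $i$th shell by $G$, and map $B_1$ to $t_1B^n$ by a homeomorphism extending $t_1e_1^{-1}$.

The result is a proper $\beta$-equivalence $g:U\to\Int B^n$. Let $h$ be a homeomorphism $\alpha$-close to it. If $y_i\in U$ and $f(y_i)\to s(a)$, then $g(y_i)\to a$, and hence $h(y_i)\to a$. So $h\cup s^{-1}:U\cup S\to B^n$ is a continuous bijection of compacta.\done

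\section{Constructing shielded spheres in dimension 3}

Throughout this section $n=3$ and $f$ separates discs. We triangulate $M$. By Bing's theorem \cite{Bi1}, embeddings of compact surfaces in $M$ are approximable by PL embeddings.

\head{Sphere Construction Theorem.} \textit{Each point of $Q$ is surrounded by shielded spheres lying in arbitrarily small neighborhoods of it.}
\medskip

The proof alternates two operations. One makes a sphere light by cutting off the parts that hang from curves lying in fibers. The other makes a light sphere nearly injective by enclosing it between parallel copies. Both depend on the first of the following lemmas.

\head{Cellularity Lemma.} \textit{Each fiber has arbitrarily small PL 3-cell neighborhoods. Given a finite set $F\subset M$, the map $f$ is a limit of members of $\F$ for which each point of $F$ is an entire fiber.}

\head{Neck Lemma.} \textit{Let $e:S^2\to M$ be a PL embedding with $\phi=fe$ charted. Let $A$ be a finite set missing the image of $\phi$, and suppose that $\phi$ surrounds an odd number of its points. Then there are a light map $\psi\in\Sp$ and a monotone surjection $m:S^2\to S^2$ such that}
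\begin{itemize}
\item[(1)] \textit{$\psi(S^2)\subset\phi(S^2)$, and $\psi$ surrounds an odd number of points of $A$;}
\item[(2)] \textit{for each $z\in S^2$, the set $\Omega_z=S^2-m^{-1}(z)$ is a component of the complement of a continuum $K_z$ with $\phi(K_z)=\psi(z)$.}
\end{itemize}

\head{Separation Lemma.} \textit{Let $\psi\in\Sp$ be light and charted, and let $\lambda>0$. Then there are $f'\in\F$, a PL embedding $e:S^2\to M$ and maps $\phi_-,\phi_+\in\Sp$ such that}
\begin{itemize}
\item[(1)] \textit{$\phi=f'e$, $\phi_-$ and $\phi_+$ are $\lambda$-close to $\psi$;}
\item[(2)] \textit{$\phi$ misses the images of $\phi_-$ and $\phi_+$ and surrounds exactly one of them;}
\item[(3)] \textit{$\phi$ is a $\lambda$-map.}
\end{itemize}

We also use Youngs' theorem \cite{Yo} that monotone surjections $S^2\to S^2$ are limits of homeomorphisms.

\pf{Proof that the three Lemmas $\Rightarrow$ Sphere Construction Theorem.}
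We first show the following.
\begin{itemize}
\item[$(*)$] Given a light charted $\psi\in\Sp$ and $\eta>0$, there are a light $\eta$-map $\psi'\in\Sp$ and maps $\phi_\pm\in\Sp$, all $\eta$-close to $\psi$, such that $\psi'$ misses the images of $\phi_\pm$ and surrounds exactly one of them.
\end{itemize}
Let $d=\diam\psi(S^2)>0$, and apply the Separation Lemma with $\lambda$ very small. Then apply the Neck Lemma to $\phi=f'e$, taking for $A$ one point from the image of each of $\phi_\pm$. We obtain $m$ and a light map $\chi$ which surrounds exactly one of these two connected images.

Each $K_z$ lies in a round disc of radius $\lambda$, since $\phi$ is a $\lambda$-map. So $\Omega_z$ either lies in this disc or contains its complement. In the first case every $K_{z'}$ lies in the disc, so $\chi(S^2)$ lies in the $\phi$-image of the disc. For small $\lambda$, the map $\chi$ then contracts in a set of diameter $<d/2$. This is impossible, because $\chi$ surrounds a set of diameter $>d/2$. Hence each $m^{-1}(z)$ lies in a disc of radius $\lambda$.

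Each $a\in S^2$ is therefore within $2\lambda$ of a point $a^*\in K_{m(a)}$, and $\chi m(a)=\phi(a^*)$. So $\chi m$ is a $5\lambda$-map, and it tends to $\psi$ as $\lambda\to0$. To get $(*)$, put $\psi'=\chi\theta$ for a homeomorphism $\theta$ close to $m$.

Now let $V$ be an open neighborhood of $x\in Q$. Shrinking $V$, we may assume that its closure is charted. The boundary of a PL cell neighborhood of $f^{-1}(x)$ in $f^{-1}(V)$ projects to a sphere surrounding $x$. The Neck Lemma with $A=\{x\}$ turns it into a light map $\psi_0\in\Sp$ into $V$ which surrounds $x$.

Using $(*)$, choose nested closed balls $\mathcal B_0\supset\mathcal B_1\supset\cdots$ in the space of maps $S^2\to Q$, with light centers $\psi_k\in\Sp$ and radii tending to 0. The members of $\mathcal B_0$ map into $V$ and surround $x$. For $k\ge1$ there are $\phi^k_\pm\in\Sp$ within $1/k$ of $\psi_k$ such that each member of $\mathcal B_k$ is a $1/k$-map which misses their images and surrounds exactly one of them. This is possible because all these conditions are open. The common point of the $\mathcal B_k$ is the required shielded sphere.\done

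\pf{Proof of the Cellularity Lemma.}
By McMillan \cite{Mc2} and the Poincar\'e conjecture, a fiber $Y=f^{-1}(x)$ has arbitrarily small PL handlebody neighborhoods $H$. Let $D$ be a meridian disc of $H$. Separate $D$ from a close parallel copy. One of the two resulting maps misses $x$, so $f|D$ is a limit of maps missing $x$.

Choose an open set $V\ni x$ with $f^{-1}(V)\subset\Int H$. Let $T\subset D\cap f^{-1}(V)$ be a compact subsurface containing $D\cap Y$ in its interior. A close approximation missing $x$ shows that $f|\partial T$ extends to a map $T\to V-x$. Hence the inclusion of $\partial T$ extends to a map $T\to f^{-1}(V)-Y$, and $\partial D$ contracts in $H-Y$. By Dehn's lemma, the curves of a complete meridian system bound disjoint discs in $H-Y$. Cutting $H$ along them leaves a 3-cell neighborhood of $Y$.

For the second assertion, treat the points $p\in F$ in turn. Take a small cell neighborhood of $Y=f^{-1}f(p)$ missing the points already treated. As $Y$ is cellular, there are homeomorphisms $k_i$ supported in this cell and converging to a map $k$ which has $k^{-1}(p)=Y$ and is injective off $Y$ \cite{Br,Da}. Replace $f$ by $fk^{-1}=\lim fk_i^{-1}$.\done

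The next two proofs use an operation that we call \emph{capping}. Let $O$ be a finite disjoint union of PL 3-cells, and let $P\subset S^2$ be a compact connected subsurface. Suppose $e:P\to M$ is a PL embedding with $e^{-1}(O)=\partial P$. Disjoint circles on the boundary of a 3-cell bound disjoint discs in the cell. So $e$ extends to a PL embedding of $S^2$ which takes each complementary disc of $P$ into $O$.

\pf{Proof of the Neck Lemma.}
Factor $\phi$ as $\ell\mu$, with $\mu:S^2\to C$ a monotone surjection and $\ell$ light. We need the following facts about monotone images of $S^2$ \cite[Chapters IV, VIII, IX]{Wh}. Each nondegenerate subcontinuum of $C$ without cut points lies in a true cyclic element $E$, which is a 2-sphere. The components of $C-E$ are open and form a null sequence, and each has a single frontier point. Sending each component to that point defines a monotone retraction $\rho:C\to E$.

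Let $W$ be an open neighborhood of $\phi(S^2)$ which misses $A$ and has charted closure. Summing winding numbers over $A$ defines a class $\omega\in H^2(W)$ with $\phi^*\omega\ne0$. By Zorn's lemma and the continuity of \v Cech cohomology, there is a minimal closed subset of $C$ on which $\ell^*\omega$ is nonzero. By Mayer--Vietoris, it is a nondegenerate continuum without cut points. Let $E$ be the true cyclic element containing it, and identify $E$ with $S^2$. Put
\[
\psi=\ell|E,\qquad m=\rho\mu,\qquad K_z=\mu^{-1}(z).
\]
Then $\psi$ is light and (1) holds. The open set $\Omega_z$ is connected, since $m$ is monotone. Its frontier lies in $K_z$, since $\rho^{-1}(z)-z$ is open. This gives (2).

It remains to show that $\psi\in\Sp$. By Youngs' theorem it suffices to show that $\psi m\in\Sp$. Let $\epsilon>0$. Only finitely many points $z_1,\dots,z_k\in E$ have $\diam\ell\rho^{-1}(z_i)\ge\epsilon$, and $\phi$ is $\epsilon$-close to $\psi m$ on $\bigcap\Omega_{z_i}$. Let $T=\{\psi(z_1),\dots,\psi(z_k)\}$. The compact set $m\phi^{-1}(T)$ is the union of $\psi^{-1}(T)$ and a countable set, so its dimension is at most 0. Cover it by the interiors of finitely many disjoint discs $\Delta_j\subset E$ with $\diam\psi(\Delta_j)<\epsilon$.

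Enclose the fibers over $T$ in disjoint PL 3-cells whose boundaries are transverse to $e$ and whose $f$-images have diameter $<\epsilon$. Take them so close to the fibers that their union $O$ satisfies $me^{-1}(O)\subset\bigcup\Int\Delta_j$. The connected set $G=m^{-1}(E-\bigcup\Int\Delta_j)$ then lies in one component of $S^2-e^{-1}(O)$. Let $P$ be the closure of that component, and cap $e|P$ to obtain $e'$.

The connected set $P$ misses each $K_{z_i}$ and contains $G\subset\Omega_{z_i}$. So $P\subset\bigcap\Omega_{z_i}$, and $fe'$ is $\epsilon$-close to $\psi m$ on $P$. A complementary disc of $P$ misses $G$, so $m$ takes it into a single $\Delta_j$. Its images under $fe'$ and under $\psi m$ thus both have diameter $<\epsilon$. Hence $fe'$ is $3\epsilon$-close to $\psi m$ everywhere.\done

\pf{Proof of the Separation Lemma.}
Since $\psi$ is light, each $a\in S^2$ is interior to a disc $\Delta$ of diameter $<\lambda$ with $\psi(a)\notin\psi(\partial\Delta)$. By compactness there is one $\delta>0$ such that, for every $a$, the disc can be chosen with
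\[
\operatorname{dist}\bigl(\psi(a),\psi(\partial\Delta)\bigr)>10\delta .
\]
Take $\delta<\lambda/2$ so small that the closed $2\delta$-neighborhood of $\psi(S^2)$ is charted. Choose a finite set $F\subset S^2$ to which every point is joined by a path whose $\psi$-image has diameter $<\delta$, and fix $p\in F$.

As $\psi\in\Sp$, there is a PL embedding $c:S^2\times[-2,2]\to M$ such that every level $fc_t$ is $\delta$-close to $\psi$. By the Cellularity Lemma we may change $f$ slightly within $\F$ so that each point of $c(F\times\{-2,\dots,2\})$ is an entire fiber. This changed map will be $f'$, but we continue to call it $f$.

\head{Claim.} \textit{For every $\gamma>0$ there are maps $\phi_j$, $-2\le j\le2$, with $\phi_j$ $\gamma$-close to $fc_j$, such that the images with even index miss those with odd index. For even $j$ we may take $\phi_j=fe_j$ with $e_j$ a PL embedding.}
\medskip

Choose open neighborhoods $N_j$ of the points $fc_j(p)$, of diameter $<\gamma$. Make their closures disjoint, with $\overline N_j$ missing $fc_i(S^2)$ for $i\ne j$. Next choose, in this order,
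\begin{itemize}
\item a disc $H^+$ about $p$ with $fc_j(H^+)\subset N_j$ for all $j$;
\item PL 3-cells $O_j$ about $c_j(p)$ with $f(O_j)\subset N_j-fc_j(S^2-\Int H^+)$;
\item a PL disc $H\subset\Int H^+$ about $p$ with $f^{-1}fc_j(H)\subset\Int O_j$ for all $j$.
\end{itemize}
All this is possible because each $c_j(p)$ is an entire fiber.

Consider the five discs $c_j(S^2-\Int H)$. Join the three even ones by two bands and the two odd ones by one band, using disjoint thin bands in the 3-cell $c(H\times[-2,2])$. This produces disjoint PL discs $D_0$ and $D_1$. Separate them, with a very small tolerance. Make the embedding of $D_0$ PL and transverse to each $\partial O_j$, lift the map of $D_1$ approximately, and discard the bands.

We now have maps $e_j:S^2-\Int H\to M$, embeddings for even $j$, whose even and odd projections are disjoint. If the tolerance is small enough, $fe_j$ is $\gamma$-close to $fc_j$ and misses $\overline N_i$ for $i\ne j$, and
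\[
e_j(\partial H)\subset\Int O_j,\qquad e_j^{-1}(O_j)\subset\Int H^+,\qquad fe_j(H^+-\Int H)\subset N_j .
\]
For odd $j$, extend $e_j$ by any map $H\to O_j$. For even $j$, restrict $e_j$ to the closure of the component of $e_j^{-1}(M-O_j)$ containing $S^2-H^+$, and cap. These changes occur within $H^+$ and project into $N_j$. This proves the Claim.
\medskip

The image of $fc_j$ misses $fc_i(F)$ for $i\ne j$. So we can take $\gamma$ small enough that
\begin{itemize}
\item[(i)] $\phi_j$ is homotopic to $fc_j$ through maps which are $2\delta$-close to $\psi$ and miss $fc_i(F)$ for all $i\ne j$;
\item[(ii)] for $a\in F$, the points $\phi_i(a)$ and $fc_i(a)$ are joined by a path of diameter $<\delta$ missing the image of every $\phi_j$, $j\ne i$.
\end{itemize}
Put $\phi=\phi_0$ and $\phi_\pm=\phi_{\pm2}$. Then (1) holds.

For $i<j<k$, the sphere $c_j$ separates $c_i(p)$ from $c_k(p)$ in a chart. So by (i) and (ii), $\phi_j$ surrounds exactly one of $\phi_i(p)$ and $\phi_k(p)$. The connected images of $\phi_0$ and $\phi_2$ miss that of $\phi_1$, and exactly one of them is surrounded by $\phi_1$. Hence they are disjoint. The same holds for $\phi_0$ and $\phi_{-2}$. The triple $(-2,0,2)$ now gives (2).

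For (3), suppose $\phi(a)=\phi(b)$, and let $\Delta$ be the disc chosen for $a$. We show that $b\in\Delta$. Suppose not, and join $a,b$ to points $a',b'\in F$ by paths whose $\psi$-images have diameter $<\delta$. These images lie within $5\delta$ of $\psi(a)$, so the paths miss $\partial\Delta$. Thus $a'\in\Int\Delta$ and $b'\notin\Delta$. It follows that the sphere
\[
\sigma=fc\,|\,\partial\bigl(\Delta\times[-1,1]\bigr)
\]
surrounds $fc_0(a')$ and does not surround $fc_0(b')$.

Deform the top and bottom of $\sigma$ to $\phi_1|\Delta$ and $\phi_{-1}|\Delta$ by the homotopies of (i), inserting the tracks of $\partial\Delta$ into the side. The side stays more than $8\delta$ from $\psi(a)$, while $fc_0(a')$ and $fc_0(b')$ lie within $6\delta$ of $\psi(a)$. So the resulting sphere $\sigma'$ still surrounds exactly one of these two points.

On the other hand, since $\phi(a)=\phi(b)$, the two points are joined by a path consisting of two paths from (ii) and the $\phi$-images of the paths chosen above. This path misses the images of $\phi_{\pm1}$ and stays within $7\delta$ of $\psi(a)$. It therefore misses $\sigma'$, a contradiction.\done

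\section{Proof of the Extended Approximation Theorem}

Both conditions are necessary. For (b), restrict an approximating homeomorphism. For (a), let $g$ be a homeomorphism close to $f$ and $g'$ a much closer one, and put $e=g'^{-1}g|D_0$ and $a=g|D_1$.

Let $n\ge5$. Two maps of a 2-cell into $Q$ lift approximately to $M$, and by general position the lifts can be taken to be disjoint flat embeddings. So if $f$ separates discs, then $Q$ has the disjoint disc property, and \cite{Ed,DH} applies.

For $n=3,4$, fix a countable dense subset $\mathcal D$ of the space of shielded spheres. By the Sphere Shrinking Theorem and Baire's theorem, the set $\F_0$ of members of $\F$ that are 1-1 over every sphere in $\mathcal D$ is dense in $\F$.

\pf{Proof for $n=3$.}
Woodruff's theorem \cite{Wo} concerns an upper semicontinuous decomposition of $S^3$. It states that the quotient is $S^3$ if each point in the image of the nondegeneracy set has arbitrarily small neighborhoods whose frontiers are 2-spheres missing that image.

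Take $f'\in\F_0$ and $x\in Q$. By \S3, every point of $Q$ is surrounded by members of $\mathcal D$ with arbitrarily small images and insides. Let $s\in\mathcal D$ surround $x$, and let $B\subset M$ be the 3-cell that the Sphere Shrinking Theorem gives for $s$ and $f'$. Embed $B$ in $S^3$, and decompose $S^3$ into the fibers of $f'$ in $B$ and single points. The insides of small members of $\mathcal D$ satisfy Woodruff's hypothesis. So the inside of $s$ is homeomorphic to an open subset of $S^3$, and $Q$ is a manifold near $x$.\done

\pf{Proof for $n=4$.}
Suppose that $f$ separates spheres. We use Freedman's cellularity criterion \cite[Theorem 1.11]{Fr}. It says that a cell-like compactum $Y$ in a 4-manifold is cellular if each neighborhood $U$ of $Y$ contains a neighborhood $U'$ such that loops in $U'-Y$ contract in $U-Y$.

\head{Step I.} \textit{Let $V\subset Q$ be open and $Z\subset Q$ compact. Suppose that $f|\Sigma$ is a limit of maps missing $Z$ for each flat 3-sphere $\Sigma\subset f^{-1}(V)$. Then each loop in $V-Z$ that contracts in $V$ contracts in $V-Z$.}

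The manifold $f^{-1}(V)$ has no compact component, so it is smoothable \cite{Qu1}. Lift the loop, up to homotopy, to a smooth circle in $f^{-1}(V-Z)$. This circle contracts in $f^{-1}(V)$. Homotopic circles in a 4-manifold are isotopic, so it lies on a flat 3-sphere $\Sigma\subset f^{-1}(V)$. It contracts in $\Sigma$, and a close approximation to $f|\Sigma$ missing $Z$ gives the required contraction.

For $Z=\{x\}$ the hypothesis of this step always holds: separate $\Sigma$ from a close parallel copy, and note that one of the two images misses $x$. So all fibers are cellular, and every point of $Q$ is charted.

\head{Step II.} \textit{Every charted member of $\Sp$ is a limit of shielded spheres.}

We first show that each charted embedding $s:S^3\to Q$ belongs to $\Sp$. The argument is Ancel's \cite{An}. By Alexander duality the complement of $S=s(S^3)$ has two components, one of which is the inside of $s$. Cut $Q$ along $S$ and insert $S\times I$. The result $Q^+$ is a connected finite-dimensional ANR homology 4-manifold \cite{Ra}, and collapsing $S\times I$ is a cell-like map $\kappa:Q^+\to Q$.

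We use two theorems of Quinn \cite{Qu1,Qu2}. First, such a space with a manifold point is the image of a 4-manifold under a cell-like map $g:M'\to Q^+$. Second, for two cell-like maps $\kappa g$ and $f$ of 4-manifolds onto $Q$, there are homeomorphisms $h:M'\to M$ with $fh$ arbitrarily close to $\kappa g$. Over the manifold $S\times(0,1)$, the map $g$ is approximable by homeomorphisms. So there are flat embeddings $e:S^3\to M'$ with $\kappa ge$ close to $s$. Then $fhe$ is close to $s$, and $s\in\Sp$.

Applying the hypothesis to close parallel flat spheres, we see that each member of $\Sp$ has arbitrarily close pairs of approximating embeddings with disjoint images. Start with a charted embedding $s_0$ close to the given map. Given $s_k$, take such a pair very close to it. The insides of the two new spheres share a point, and so do their outsides. As all four of these sets are connected, exactly one of the two spheres surrounds the other. Let $s_{k+1}$ be the inner one for even $k$ and the outer one for odd $k$.

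Choose each pair close enough that the $s_k$ converge to an embedding near $s_0$, and that each discarded sphere stays on the same side of the limit as of its partner. The discarded spheres belong to $\Sp$ and converge to the limit from both sides. So the limit is shielded.

\head{Step III.} \textit{For compact $C\subset Q$ and $\eta>0$, the members of $\F$ whose fibers over $C$ have diameter $<\eta$ form a dense open set.}

Openness is clear. For density it suffices to approximate a member of $\F_0$, which we rename $f$, to within a given $\epsilon$. Let
\[
Z=\{z\in C:\diam f^{-1}(z)\ge\eta\}.
\]
This compact set misses the spheres of $\mathcal D$. By cellularity and Step II, the insides of these spheres form a basis of $Q$, so $\dim Z\le0$. By Steps I and II, $Z$ is 1-LCC in $Q$. It is therefore 1-LCC in the ANR homology manifold $M_Z$, because $M_Z\to Q$ is cell-like and 1-1 over $Z$. Moreover $Z$ is nowhere dense in $M_Z$ and separates no connected open set. Hence a singular disc in $M_Z$ whose boundary misses $Z$ can be pushed off $Z$, rel boundary, by an arbitrarily small move.

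Cover $Z$ by finitely many disjoint connected open sets of diameter $<\epsilon$ with charted closures. Fix one of them, $W$, and let $W'\subset M_Z$ be its preimage. We enclose $f^{-1}(Z\cap W)$ in a cell, following McMillan's method for Cantor sets \cite{Mc1}.

Choose finite covers $\mathcal W_0=\{W'\},\mathcal W_1,\dots$ of $Z\cap W'$ by disjoint connected open sets meeting $Z$. Let the meshes tend to 0, and let the closure of each member of $\mathcal W_{k+1}$ lie in a member of $\mathcal W_k$, its parent. Pick a point off $Z$ in each member. Join it to the point of the parent by an arc in the parent which misses $Z$ and is PL in the chart. By general position we can make the arcs meet only at common ends. Their union with $Z\cap W'$ is a dendrite $J\subset W'$.

A singular disc in $W'$ whose boundary misses $J$ can be pushed off $Z$ and then, by general position, off $J$. So the preimage of $J$ in $M$ is cell-like and satisfies the cellularity criterion. It therefore lies in the interior of a flat 4-cell $O\subset f^{-1}(W)$.

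The sphere $f|\partial O$ surrounds $Z\cap W$ and contracts in $W$. By Step II some member of $\mathcal D$ does the same. The Sphere Shrinking Theorem then gives a 4-cell $B\subset f^{-1}(W)$ with $f^{-1}(Z\cap W)\subset\Int B$ and $\partial B\cap N(f)=\emptyset$.

We finish with a radial squeeze in the manner of Bing. Identify $B$ with the unit ball, and let $k$ be large. Fibers near $\partial B$ are small. So we can choose $r_1<1$ such that each fiber in $B$ meeting $\{|y|\ge r_1\}$ misses the origin and has radial projection of diameter $<1/k$. The union of the fibers meeting a compact subset of $\Int B$ is again a compact subset of $\Int B$. So we can choose $r_1<\dots<r_k<1$ such that no fiber meets two of the spheres $|y|=r_i$. Let $h$ be a radial homeomorphism of $B$ taking radius $r_i$ to $i/(k+1)$. Every fiber in $B$ then has image of Euclidean diameter $<3/k$, and hence of diameter $<\eta$ in $M$ when $k$ is large.

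Do this for each $W$, and extend by the identity to a homeomorphism $h$ of $M$. Then $fh^{-1}$ is $\epsilon$-close to $f$, and all its fibers over $C$ have diameter $<\eta$. This proves Step III.
\medskip

By Baire's theorem, $\F$ contains an injective map. Being a proper bijection, that map is a homeomorphism, so $Q$ is a manifold.\done

\pf{Proof of the Corollary.}
We check that $f$ separates discs. We may take $D=D_0\cup D_1$ to be PL. As $\dim Q=3$, we can cover $f(D)$ by four finite families of open sets of diameter $<\epsilon$, the sets within each family being disjoint. Triangulate $D$ finely, and assign to each triangle one of these sets containing its image. Move $D$ slightly, carrying the PL structure along, so that its 1-skeleton $\Gamma$ misses $N(f)$.

Choose compact neighborhoods $A'\subset\Int A$ of $\Gamma$ in $D$ with $f(A\cap D_i)\cap f(D_{1-i})=\emptyset$. Note that $f(D-\Int A')$ misses $f(\Gamma)$. Take very close approximations to $f|D_0$ and $f|D_1$ with disjoint images, alter them within $A$ to agree with $f$ on $A'$, and lift. We obtain $b:D\to M$ which is the inclusion on $A'$ and has $b^{-1}(\Gamma)=\Gamma$, such that $fb$ takes each triangle into its assigned set. Moreover $fb(D_0)$ lies in the open set $U=Q-fb(D_1)$.

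For each set $V$ of the cover, apply Dehn's lemma in $f^{-1}(U\cap V)$ with a thin regular neighborhood of $\Gamma$ removed. This replaces the triangles of $D_0$ assigned to $V$ by embedded discs with the same boundaries and disjoint interiors. In general position, the interiors of discs from different families meet in circles.

Remove these circles one family at a time. Take a circle that is innermost on a disc of an earlier family. Replace the subdisc it bounds in the current family by a parallel copy of the innermost subdisc. The discs of the current family remain disjoint, and each acquires only pieces close to earlier discs that it originally met. So the projected diameters in the four families are less than $\epsilon$, $3\epsilon$, $7\epsilon$ and $15\epsilon$. The result is an embedding $e:D_0\to f^{-1}(U)$ with $fe$ within $16\epsilon$ of $f|D_0$. Take $a=fb|D_1$.\done

\begin{thebibliography}{BDV}
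\small
\bibitem[An]{An} F. D. Ancel, \emph{Resolving wild embeddings of codimension-one manifolds in manifolds of dimensions greater than 3}, Topology Appl. 24 (1986).
\bibitem[Ar]{Ar} S. Armentrout, \emph{Cellular decompositions of 3-manifolds that yield 3-manifolds}, Mem. Amer. Math. Soc. 107 (1971).
\bibitem[Au]{Au} T. K.-K. Au, \emph{Approximating $\epsilon$-homotopy equivalences by homeomorphisms on 4-manifolds}, thesis, Univ. of California, San Diego, 1990.
\bibitem[BDV]{BDV} M. Bestvina, R. J. Daverman and G. A. Venema, \emph{A 4-dimensional 1-LCC shrinking theorem}, Topology Appl. 110 (2001).
\bibitem[Bi1]{Bi1} R. H. Bing, \emph{Approximating surfaces with polyhedral ones}, Ann. of Math. 65 (1957).
\bibitem[Bi2]{Bi2} R. H. Bing, \emph{Conditions under which a surface in $E^3$ is tame}, Fund. Math. 47 (1959).
\bibitem[Br]{Br} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960).
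\bibitem[CF]{CF} T. A. Chapman and S. Ferry, \emph{Approximating homotopy equivalences by homeomorphisms}, Amer. J. Math. 101 (1979).
\bibitem[Da]{Da} R. J. Daverman, \emph{Decompositions of Manifolds}, Academic Press, 1986.
\bibitem[DH]{DH} R. J. Daverman and D. M. Halverson, \emph{The cell-like approximation theorem in dimension 5}, Fund. Math. 197 (2007).
\bibitem[DR1]{DR1} R. J. Daverman and D. Repov\v s, \emph{A new 3-dimensional shrinking criterion}, Trans. Amer. Math. Soc. 315 (1989).
\bibitem[DR2]{DR2} R. J. Daverman and D. Repov\v s, \emph{General position properties that characterize 3-manifolds}, Canad. J. Math. 44 (1992).
\bibitem[DT]{DT} R. J. Daverman and T. L. Thickstun, \emph{The 3-manifold recognition problem}, Trans. Amer. Math. Soc. 358 (2006).
\bibitem[Ed]{Ed} R. D. Edwards, \emph{Approximating certain cell-like maps by homeomorphisms}, manuscript, 1977; arXiv:1607.08270.
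\bibitem[Fe]{Fe} S. Ferry, \emph{Homotoping $\epsilon$-maps to homeomorphisms}, Amer. J. Math. 101 (1979).
\bibitem[FW]{FW} S. Ferry and S. Weinberger, \emph{Curvature, tangentiality, and controlled topology}, Invent. Math. 105 (1991).
\bibitem[Fr]{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).
\bibitem[Ha]{Ha} O. G. Harrold, \emph{Locally peripherally Euclidean spaces are locally Euclidean}, Ann. of Math. 74 (1961).
\bibitem[Ja]{Ja} W. Jakobsche, \emph{Approximating homotopy equivalences of 3-manifolds by homeomorphisms}, Fund. Math. 130 (1988).
\bibitem[La]{La} R. C. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977).
\bibitem[Mc1]{Mc1} D. R. McMillan, Jr., \emph{Taming Cantor sets in $E^n$}, Bull. Amer. Math. Soc. 70 (1964).
\bibitem[Mc2]{Mc2} D. R. McMillan, Jr., \emph{Compact, acyclic subsets of three-manifolds}, Michigan Math. J. 16 (1969).
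\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Amer. Math. Soc., 2007 (an account of Perelman's proof).
\bibitem[Qu1]{Qu1} F. Quinn, \emph{Ends of maps, III: dimensions 4 and 5}, J. Differential Geom. 17 (1982).
\bibitem[Qu2]{Qu2} F. Quinn, \emph{An obstruction to the resolution of homology manifolds}, Michigan Math. J. 34 (1987).
\bibitem[Ra]{Ra} F. Raymond, \emph{Separation and union theorems for generalized manifolds with boundary}, Michigan Math. J. 7 (1960).
\bibitem[Si]{Si} L. C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972).
\bibitem[St]{St} M. Starbird, \emph{Cell-like, 0-dimensional decompositions of $E^3$}, Trans. Amer. Math. Soc. 249 (1979).
\bibitem[Wh]{Wh} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc., 1942.
\bibitem[Wo]{Wo} E. P. Woodruff, \emph{Decomposition spaces having arbitrarily small neighborhoods with 2-sphere boundaries}, Trans. Amer. Math. Soc. 232 (1977).
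\bibitem[Yo]{Yo} J. W. T. Youngs, \emph{Homeomorphic approximations to monotone mappings}, Duke Math. J. 15 (1948).
\end{thebibliography}

\end{document}
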